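\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\hl}{\hat\ell}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Almost periodic regimes with beating in impulsive evolution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider stable almost periodic parabolic equations with impulses at
state-dependent moments, and we allow a trajectory to hit each impulsive surface several
times. For all tilts of the surfaces outside a set of Hausdorff dimension zero, the system
has finitely many bounded solutions. For a dense set of surfaces, and for almost all surfaces
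in the Diophantine quasi-periodic case, these solutions attract all others and are Weyl almost
periodic. Examples show that Wexler's almost periodicity fails on an open set of systems, and
that exceptional systems have no almost periodic solution even in the sense of Besicovitch.
\end{abstract}
\begin{keyword}
beating phenomenon; impulse action at variable times; Weyl almost periodic solution;
piecewise contraction; prevalence
\end{keyword}
\end{frontmatter}

\section{Introduction}
\noindent Almost periodic solutions of impulsive equations have been studied since the book
of Halanay and Wexler \cite{HW}, and the theory for prescribed moments of impulses is well
developed \cite{SP}. Less is known about the system
\begin{eqnarray}
& & \frac{dx}{dt}+(A+A_1(t))x=f(t,x),\quad t\ne\tau_j(x),\label{e1}\\[1mm]
& & x(t+0)-x(t)=g_j(x(t)),\quad t=\tau_j(x(t)),\ j\in\Z,\label{e2}
\end{eqnarray}
in which these moments depend on the state. An impulse can throw a trajectory back behind
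the surface $\Gamma_j=\{t=\tau_j(x)\}$, which is then hit again. This is called beating.
Akhmetov and Perestyuk \cite{AP} treated state-dependent impulses in finite dimension. For a
sectorial operator $A$ in a Banach space, Hakl, Pinto, Tkachenko and Trofimchuk \cite{HPTT}
obtained a unique Wexler almost periodic solution when the linear part is dichotomic, the
Lipschitz constants are small, and beating is absent. Related equations are considered in
\cite{DT1,DT2}. The introduction of \cite{HPTT} raises the question whether almost periodic
regimes exist in the presence of beating. We know of no general result on this question.

The number of hits is a discontinuous function of the state. Hence a stable system with
beating is a forced piecewise contraction. Without forcing, such maps can have positive
entropy \cite{KR}, but in several classes they are typically asymptotically periodic
\cite{BD,GP,JL,NPR}. The reason is that a typical attractor avoids the discontinuities. Under
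almost periodic forcing this reason disappears, and three difficulties arise: (a) the attractor
can cross the discontinuities in a way which no small perturbation removes; (b) Wexler almost
periodic solutions can then be robustly absent (Example \ref{exW}); (c) even finitely many
stable bounded solutions can be permuted by the forcing so irregularly that none of them is
Besicovitch almost periodic (Example \ref{exV}).

We answer the question for systems with a stable linear part, a bounded number of hits per
surface, and impulses directed into a half-space. Theorem \ref{T1} shows that almost every tilt
of the surfaces leaves only finitely many bounded solutions. The main result,
Theorem \ref{T2}, shows that the behaviour in (c) is exceptional: typically, every solution
tends to one of finitely many Weyl almost periodic regimes, whose frequencies are subharmonics
of those of the system. Here `typically' means `for a dense set of surfaces' when the data are
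merely almost periodic, and `almost surely', in the sense of prevalence \cite{HSY}, when they
are quasi-periodic with Diophantine frequencies. The pattern of beating is not prescribed and
need not be periodic.

We encode a solution by the numbers of its hits. As in Gaiv\~ao and Pires \cite{GP}, we
estimate the set of bad parameters by counting codes and using transversality. Their general
criterion assumes that the number of codes grows subexponentially; in Lemma \ref{Lthin} we
derive this from transversality itself. Finiteness then follows by a recurrence argument of
the kind used by Ruelle and Wilkinson \cite{RW}. Almost periodicity requires a separation
property in the spirit of Amerio \cite{Am} and Sacker and Sell \cite{SS}. The central step
(Lemma \ref{Lmerge}) is that, when separation fails, a very small change of the surfaces makes
two bounded solutions coalesce. This is impossible where the number of bounded solutions is
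locally minimal, and we show that it has probability zero under a suitable random perturbation.

\section{Basic definitions and preliminary results}
\subsection{Almost periodicity}
\begin{definition}
A piecewise continuous function $u$ from $\R$ to a Banach space is R-almost periodic (R stands
for Riemann) if $u=\Psi\circ\iota$, where $\iota$ is a continuous homomorphism of $\R$ onto a
dense subgroup of a compact metric abelian group $\mathbb G$, and $\Psi$ is bounded and
continuous almost everywhere on $\mathbb G$. We say that its frequencies lie in a set
$\mathfrak M$ if $\mathbb G$ can be chosen so that each character of $\mathbb G$, composed with
$\iota$, equals $e^{i\lambda t}$ with $\lambda\in\mathfrak M$.
\end{definition}
Scalar functions of this kind are also known as Hartman functions. They are Weyl almost
periodic:
\begin{lemma}
If $u$ is R-almost periodic and $\varepsilon>0$, then some Bohr almost periodic function $v$
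satisfies $\limsup_{l\to\infty}\sup_t l^{-1}\int_t^{t+l}|u(r)-v(r)|dr\le2\varepsilon$.
\end{lemma}
\begin{proof}
The points where the oscillation of $\Psi$ is at least $\varepsilon$ form a closed null set.
It has a closed neighbourhood $Z$ of arbitrarily small measure. A partition of unity gives a
continuous $\Psi_1$ with $|\Psi_1|\le\sup|\Psi|$ and $|\Psi-\Psi_1|\le\varepsilon$ outside $Z$.
Take $v=\Psi_1\circ\iota$ and use the uniform equidistribution of $\iota(t)$. \hfill$\square$
\end{proof}

\subsection{Semilinear impulsive systems with beating}
\noindent Let $X$ be a real Banach space with norm $|\cdot|$. Fix $\alpha\in[0,1)$ and an
integer $K\ge2$. We assume the following throughout.

\smallskip\noindent{\bf (H1)} $A$ is sectorial with spectrum in the open right half-plane;
$X^\gamma=D(A^\gamma)$ has the norm $|x|_\gamma=|A^\gamma x|$. The function
$A_1:\R\to L(X^\alpha,X)$ is Bohr almost periodic and Lipschitz. The evolution operator of
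$x'+(A+A_1(t))x=0$ satisfies $|U(t,r)x|\le Me^{-\beta(t-r)}|x|$ for $t\ge r$, where $\beta>0$.

\smallskip\noindent{\bf (H2)} $f:\R\times X^\alpha\to X$ is Bohr almost periodic and Lipschitz
in $t$, uniformly in $x$. Moreover, $|f|\le M_0$ and $|f(t,x)-f(t,y)|\le\kappa|x-y|_\alpha$.

\smallskip\noindent{\bf (H3)} $\tau_j(x)=t_j+c_j(x)$, where $t_j=aj+b_j$ and
$t_{j+1}-t_j\ge\theta>0$. The sequences $b_j$, $c_j(x)\in\R$ and $g_j(x)\in X^1$ are almost
periodic uniformly in $x\in X$. We have $|c_j|\le\kappa$ and $|g_j|+|g_j|_1\le M_0$, and the
maps $c_j:X\to\R$, $g_j:X\to X$ are $\kappa$-Lipschitz.

\smallskip\noindent{\bf (H4)} There is $\ell\in X^*$ with $\ell(g_j(x))\ge1$ for all $j,x$.

\smallskip
The number $\kappa>0$ is assumed small in terms of $K$ and the other constants in these
hypotheses. The impulses themselves need not be small.

The data $(A_1(aj+\cdot),f(aj+\cdot,\cdot),b_j,c_j,g_j)$ form an almost periodic sequence in
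the supremum norm. We write it as $\mathcal D(T^j\omega_*)$, where $T$ is a minimal rotation of
a compact abelian group $\Omega$ with an invariant metric, and $\mathcal D$ is Lipschitz. The
hull of the sequence is always such a group. Each $\omega\in\Omega$ defines a system satisfying
the same hypotheses, with $c_j=c(T^j\omega,\cdot)$ and $g_j=g(T^j\omega,\cdot)$. Let $m$ be the
Haar probability measure, and let $\mathfrak M$ be the module of all $\lambda$ for which
$e^{i\lambda a}$ is an eigenvalue of $T$.

We perturb only the surfaces. Consider the bounded functions $p:\Omega\times X\to\R$ which are
continuous in $\omega$ uniformly in $x$, and Lipschitz in $x$ uniformly in $\omega$. Put
$\|p\|=\sup|p|$, $\|p\|_L=\|p\|+\mathrm{Lip}_x\,p$ and $\cP=\{p:\|p\|_L<\kappa\}$. The
\emph{system $(p,\omega)$} has the surfaces $\tau_j(x)=t_j+(c+p)(T^j\omega,x)$.

Solutions are left continuous, as in \cite{HPTT}; thus a jump landing exactly on $\Gamma_j$
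causes no new impulse. \emph{By a solution we always mean one which hits each surface at most
$K$ times}, and bounded solutions are defined on all of $\R$. Set
$$
\sigma_j=t_j-\theta/2,\qquad \rho_0=1+MM_0\big(1/\beta+K/(1-e^{-\beta\theta})\big).
$$
By variation of constants, every solution satisfies $|u(\sigma_j)|\le\rho_0$ for large $j$, and
a bounded solution does so for all $j$. Our condition of bounded beating for $p$ is:

\smallskip\noindent{\bf (B)} In each system $(p,\omega)$, a trajectory with
$|u(\sigma_j)|\le\rho_0$ hits $\Gamma_j$ at most $K$ times.

\smallskip
We now force a given number of impulses. Fix $j$ and $|x|\le\rho_0$. Let $v_0$ solve (\ref{e1})
with $v_0(\sigma_j)=x$, and put $\vartheta_0=t_j-\theta/4$. For $k=1,\dots,K$ define
$$
\vartheta_k=\min\{t\ge\vartheta_{k-1}:t\ge\tau_j(v_{k-1}(t))\},\qquad z_k=v_{k-1}(\vartheta_k),
$$
and let $v_k$ solve (\ref{e1}) with $v_k(\vartheta_k)=z_k+g_j(z_k)$. Then
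$|\vartheta_k-t_j|\le2\kappa$. Put $\Phi^j_k(x)=v_k(\sigma_{j+1})$ and
$$
\Delta p(\omega,z)=p(\omega,z+g(\omega,z))-p(\omega,z),\qquad \Theta_p=\Delta(c+p).
$$
The function $\Theta_p$ is $6\kappa$-Lipschitz in $z$. Let $\cS=\{1,\dots,K\}^\Z$, with the left
shift $S$. In estimates, $C$ and $c$ denote positive constants which may change from line to
line.

\begin{lemma}\label{Lstep}
There are $q\in(0,1)$ and constants $C,C_0$, independent of small $\kappa$, with the following
properties.

(i) The points $z_k$ are bounded in each $X^\gamma$, $\gamma<1$, are $C$-Lipschitz functions of
$x$, and satisfy $\ell(z_{k+1})\ge\ell(z_k)+1/2$. The true trajectory through $(\sigma_j,x)$
hits $\Gamma_j$ at $z_1,z_2,\dots$, and the $k$-th hit is followed by another one if and only
if $\Theta_p(T^j\omega,z_k)>0$.

(ii) Let $s\in\cS$. Two sequences in the ball $|x|\le\rho_0$ which obey
$x_{j+1}=\Phi^j_{s_j}(x_j)$ for $j\ge i$ satisfy $|x_j-x'_j|\le Mq^{j-i}|x_i-x'_i|$. Exactly one
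sequence in this ball obeys the recurrence for all $j\in\Z$.

(iii) Let $z_k(p,\omega,s)$ be the points computed from the term $x_0$ of that sequence, and
$h_k(p,\omega,s)=\Theta_p(\omega,z_k(p,\omega,s))$ for $k<K$. If $s,s'$ agree on $[-n,-1]$, then
the values of $z_k$, and those of $h_k$, at $(p,\omega,s)$ and $(p',\omega',s')$ differ by at most
$$
C_0\Big(q^n+\mathrm{dist}(\omega,\omega')+
\max_{0\le i\le n}\sup_x|p(T^{-i}\omega,x)-p'(T^{-i}\omega',x)|\Big).
$$

(iv) $|h_k(p',\omega,s)-h_k(p,\omega,s)-\Delta(p'-p)(\omega,z_k(p,\omega,s))|\le C\kappa\|p'-p\|$.

(v) Let $z_i,z'_i$ be computed from $x,x'$ in the same system. If $\Theta_p(T^j\omega,\cdot)\ge0$
at $z_i$ for $i<k$ and at $z'_i$ for $i<k'$, then
$|\Phi^j_k(x)-\Phi^j_{k'}(x')|\le C|z_k-z'_{k'}|$.
\end{lemma}
\begin{proof}
On bounded time intervals we have $|U(t,r)x|_\gamma\le C(t-r)^{\min(\nu-\gamma,0)}|x|_\nu$ for
$\gamma<1$, $\nu\le1$, and $|U(t,r)x-x|\le C(t-r)|x|_1$; see \cite[Theorem 7.1.3]{H}. Hence
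$v_k(t)$ is bounded in $X^\gamma$ for $t\ge\vartheta_k$. Suppose that $v,\tilde v$ solve
equations of the form (\ref{e1}) whose coefficients, and whose bounded values at time $r$,
differ by $O(e)$. The singular Gronwall inequality \cite[Lemma 7.1.1]{H} gives
\begin{equation}\label{cmp}
|v(t)-\tilde v(t)|+(t-r)^\alpha|v(t)-\tilde v(t)|_\alpha\le Ce.
\end{equation}

Each $v_k$ is $C$-Lipschitz in $X$ for $t\ge\vartheta_k$. For $k=0$ this is parabolic smoothing
\cite[Theorem 3.5.2]{H}. For $k\ge1$, induction and variation of constants for $e^{-At}$ give
$$
v_k(\vartheta_k+e)-v_k(\vartheta_k)=v_{k-1}(\vartheta_k+e)-v_{k-1}(\vartheta_k)
+(e^{-Ae}-I)g_j(z_k)+O(e)=O(e),
$$
and we apply (\ref{cmp}) to $v_k$ and $v_k(\cdot+e)$. Consequently $t-\tau_j(v_k(t))$ increases
with slope at least $1/2$. This proves the last assertion of (i), and shows that
$\vartheta_k=\tau_j(z_k)$ under the assumption of (v). In that case $\Phi^j_k(x)$ is obtained by
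solving (\ref{e1}) from the point $(\tau_j(z_k),z_k+g_j(z_k))$, so (v) follows from (\ref{cmp})
and the Lipschitz property in $t$. Also $z_{k+1}=z_k+g_j(z_k)+O(\kappa)$, which gives the
inequality for $\ell$.

Next compare two sets of data $(x,p(T^j\omega,\cdot),\omega)$ at distance $e$, measuring time
from the respective $t_j$. If the two functions $v_{k-1}$ differ by $O(e)$ on their common
domain, the slope bound shows that the moments $\vartheta_k$ differ by $O(e)$. Then so do the
points $z_k$ and, by (\ref{cmp}), the functions $v_k$. By induction,
$\vartheta_k,z_k,\Phi^j_k$ are $C$-Lipschitz in these data. If only $x$ varies, the same
induction gives $|\vartheta_k-\tilde\vartheta_k|\le C\kappa e$. Let $u$ be the concatenation of
$v_0,\dots,v_k$. Then
\begin{equation}\label{rem}
\Phi^j_k(x)-U(\sigma_{j+1},\sigma_j)x=\int_{\sigma_j}^{\sigma_{j+1}}U(\sigma_{j+1},t)f(t,u(t))dt
+\sum_{i\le k}U(\sigma_{j+1},\vartheta_i)g_j(z_i).
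\end{equation}
The right-hand side is $C\kappa$-Lipschitz in $x$. Indeed, in the integral we use $|f|\le M_0$
between $\vartheta_i$ and $\tilde\vartheta_i$, and (H2) with (\ref{cmp}) elsewhere; in the sum we
use the Lipschitz constant of $g_j$ and $|g_j|_1\le M_0$. Extend this side to $X$ by radial
retraction. The discrete Gronwall inequality gives the estimate in (ii) for the extended maps,
with $q=e^{-\beta\theta/2}\ge e^{-\beta\theta}+C\kappa$. The extended recurrence thus has a
unique bounded entire orbit, which lies in the ball by (\ref{rem}). This proves (ii), and (iii)
follows by summing the one-step errors with weights $q^i$. Finally, the expression in (iv)
equals $|\Theta_{p'}(\omega,z_k(p',\omega,s))-\Theta_{p'}(\omega,z_k(p,\omega,s))|
\le6\kappa C_0\|p'-p\|$. \hfill$\square$
\end{proof}

Concatenating the pieces $v_k$ along the sequence in (ii), we obtain the \emph{formal solution}
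$u(t;p,\omega,s)$. By the above proof and interpolation, it is continuous in $(t,\omega,s)$, with
values in $X^\alpha$, whenever $t$ is not one of its impulse moments.

We use two kinds of perturbations. Let $\rho$ bound all $|z_k|+M_0$, and let $\hl$ be $\ell$
truncated at the levels $\pm\rho\|\ell\|$. Adding $\lambda\hl$ to $p$ \emph{tilts} the surfaces.
Next, let $\psi:X\to[0,1]$ be Lipschitz, equal to $1$ for $|x|\le\rho$ and to $0$ for
$|x|\ge2\rho$. With $J_\omega x=x+g(\omega,x)$ and an integer $k_0\ge3\rho\|\ell\|$, set
$$
R\varphi(\omega,x)=-\sum_{k=0}^{k_0-1}\psi(J_\omega^kx)\,\varphi(\omega,J_\omega^kx).
$$
The operator $R$ is bounded in both norms. By (H4), $\Delta R\varphi=\varphi$ for $|x|\le\rho$.
So, for small $\kappa$ and any continuous $y:\Omega\to\R$, Lemma \ref{Lstep}(iv) yields
\begin{eqnarray}
|h_k(p+y\hl,\omega,s)-h_k(p,\omega,s)-y(\omega)\ell(g(\omega,z_k))|&\le&\|y\|/4,\label{tr1}\\
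|h_k(p+R\varphi,\omega,s)-h_k(p,\omega,s)-\varphi(\omega,z_k)|&\le&\|\varphi\|/4,\label{tr2}
\end{eqnarray}
where $z_k=z_k(p,\omega,s)$. In particular, $h_k(p+\lambda\hl,\omega,s)$ increases in $\lambda$
with slope at least $3/4$. From now on $\kappa$ is fixed, and we consider only perturbations
lying in $\cP$.

\subsection{Admissible sequences and their distance from the discontinuities}
\noindent The \emph{marked points} of $s\in\cS$ at the moment $j$ are the points
$z_k(p,T^j\omega,S^js)$ with $k\le\min(s_j,K-1)$. Such a point has sign $+$ if $k<s_j$ and sign
$-$ if $k=s_j$. The \emph{slack} of $s$ at $j$ is the least of the corresponding numbers
$\pm h_k(p,T^j\omega,S^js)$. We call $s$ \emph{$\eta$-admissible} at $j$ if its slack is at
least $-\eta$. Let $\Sigma_\eta(p,\omega)$ consist of the sequences which are $\eta$-admissible
at every moment, and put $\Sigma=\Sigma_0$ and
$$
\mu(p,\omega)=\min\{|h_k(p,\omega,s)|:\ s\in\Sigma(p,\omega),\ k<K\}.
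$$
The set $\Sigma(p,\omega)$ is compact and depends upper semicontinuously on $(p,\omega)$. It is
non-empty: prescribe $s_j$ for $j<-n$, continue admissibly, and let $n\to\infty$. A bounded
solution is determined by its sequence of numbers of hits, and this sequence lies in
$\Sigma(p,\omega)$. Conversely, if (B) holds and $\mu(p,T^j\omega)>0$ for all $j$, then every
element of $\Sigma(p,\omega)$ comes from a bounded solution. Lemma \ref{Lstep}(iii) gives the
following rule.

\smallskip\noindent{\bf (D)} If $s$ has slack greater than $\eta+C_0q^n$ at $j$, and $s'$ is
$\eta$-admissible at $j$ and agrees with $s$ on $[j-n,j-1]$, then $s'_j=s_j$.

\smallskip
Call $p$ \emph{thin} if $\{(\omega,s):\min_k|h_k(p,\omega,s)|=0\}$ is null for every
$T\times S$-invariant probability measure on $\Omega\times\cS$. For a word $w$ placed on
$[-n,-1]$, let $\hat w\in\cS$ be its extension by the symbol $1$.

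\begin{lemma}\label{Lthin}
(a) For every $p$, the set of $\lambda$ for which $p_\lambda=p+\lambda\hl$ is not thin has
Hausdorff dimension zero.

(b) If $p$ is thin and $\varepsilon>0$, there are $\eta,C>0$ such that, for all $\omega$ and $n$,
the elements of $\Sigma_\eta(p,\omega)$ have at most $Ce^{\varepsilon n}$ different words on any
given interval of length $n$.
\end{lemma}
\begin{proof}
(a) Fix $\varepsilon>0$ and a compact interval of parameters. Consider those $\lambda$ in it for
which some invariant measure $P_\lambda$ gives mass at least $\varepsilon$ to
$\{\min_k|h_k(p_\lambda,\cdot,\cdot)|=0\}$. They form a compact set. Suppose its dimension is
positive. By Frostman's lemma \cite[Theorem 8.8]{Ma}, it carries a probability measure $\nu$
with $\nu(I)\le C|I|^\delta$ for all intervals $I$, where $\delta>0$. Approximate $\nu$ by
finitely supported measures on this set, form the corresponding mixtures of the $P_\lambda$, and
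pass to a weak limit. We obtain a law $P$ of $(\lambda,\omega,s)$, invariant under
$\mathrm{id}\times T\times S$, for which $\min_k|h_k(p_\lambda,\omega,s)|=0$ with probability at
least $\varepsilon$. Since $T$ is uniquely ergodic, $(\lambda,\omega)$ has the law $\nu\times m$.

Let $w_n$ be the word of $s$ on $[-n,-1]$, and let $H$ denote Shannon entropy. By subadditivity,
$h=\lim H(w_n|\omega)/n$ exists. Conditioning further on a finite partition $\xi$ of the
$\lambda$-axis changes $H(w_n|\omega)$ by at most $\log\#\xi$ and preserves subadditivity. Hence
$H(w_n|\omega,\xi)\ge nh$ for every $n$. Refining $\xi$, we get $H(w_n|\omega,\lambda)\ge nh$. As
$\lambda$ and $\omega$ are independent, the mutual information of $\lambda$ and $(\omega,w_n)$ is
$$
\mathcal I_n=H(w_n|\omega)-H(w_n|\omega,\lambda)=o(n).
$$
On the other hand, the event $F=\{\min_k|h_k(p_\lambda,\omega,\hat w_n)|\le C_0q^n\}$ has
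$P(F)\ge\varepsilon$. For fixed $(\omega,w_n)$, it confines $\lambda$ to at most $K$ intervals of
length $Cq^n$. Thus $Q(F)\le Cq^{\delta n}$, where $Q$ is the product of the laws of $\lambda$
and $(\omega,w_n)$. Now $\mathcal I_n$ is the relative entropy of the joint law with respect to
$Q$. Restricting both laws to the partition $\{F,F^c\}$, we find
$$
\mathcal I_n\ge P(F)\log(1/Q(F))-\log2\ge\varepsilon\delta n\log(1/q)-C,
$$
a contradiction. A countable union over $\varepsilon$ and intervals proves (a).

(b) Given $\varepsilon'>0$, there is $\eta>0$ such that every long enough piece of orbit in
$\Omega\times\cS$ spends at most the fraction $\varepsilon'$ of its time in
$\{\min_k|h_k|\le3\eta\}$. Otherwise a limit of empirical measures would contradict thinness.
Choose $n_0$ with $C_0q^{n_0}\le\eta$. By (D), a word of $\Sigma_\eta(p,\omega)$ is determined by
its first $n_0$ symbols, the moments spent in this set, and the symbols at those moments. For
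large $n$ this leaves at most $K^{n_0}\sum_{i\le\varepsilon'n}\binom niK^i$ words, which suffices
for small $\varepsilon'$. \hfill$\square$
\end{proof}

Set
$$
G_n(p)=\{\omega:\ \mu(p,T^j\omega)>2C_0q^{n+j}\ \mbox{for all }j\ge0\}.
$$
By (D), if $\omega\in G_n(p)$, the word of $s\in\Sigma(p,\omega)$ on $[-n,-1]$ determines $s$ on
$[-n,\infty)$. We call a thin $p$ \emph{good} if $\int\mu(p,\omega)^{-\gamma}dm<\infty$ for some
$\gamma>0$ and if, for some $n$, the set $\{j:T^j\omega_*\in G_n(p)\}$ has positive upper density
both in $\N$ and in $-\N$. Chebyshev's inequality gives
\begin{equation}\label{Gn}
m(\Omega\setminus G_n(p))\le C(\gamma)\,q^{\gamma n}\int\mu(p,\omega)^{-\gamma}dm.
\end{equation}

\begin{lemma}\label{Lgood}
(a) Let $p^*$ be thin and $0<\delta\le1$. There are a $\|\cdot\|$-neighbourhood $O$ of $p^*$ and
$C>0$ such that, for all $p,\omega$ and all measures with $\nu(I)\le|I|^\delta$ on intervals,
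$$
\nu\{\lambda:p_\lambda\in O,\ \mu(p_\lambda,\omega)\le q^n\}
+\nu\{\lambda:p_\lambda\in O,\ \omega\notin G_n(p_\lambda)\}\le Cq^{\delta n/2}.
$$

(b) For every $p$, the set of $\lambda$ for which $p_\lambda$ is not good has Hausdorff dimension
zero.
\end{lemma}
\begin{proof}
(a) Apply Lemma \ref{Lthin}(b) with $e^\varepsilon=q^{-\delta/2}$, and choose $O$ so that
$\Sigma(p',\omega)\subset\Sigma_\eta(p^*,\omega)$ for $p'\in O$. If $p_\lambda\in O$ and
$\mu(p_\lambda,\omega)\le(1+2C_0)q^n$, then $|h_k(p_\lambda,\omega,\hat w)|\le Cq^n$ for some $k$
and one of $Cq^{-\delta n/2}$ words $w$ which do not depend on $\lambda$. Each such inequality
confines $\lambda$ to an interval of length $Cq^n$. This bounds the first term, and summation over
$j$ bounds the second.

(b) The set is Borel. If its dimension were positive, it would carry a finite non-zero measure
$\nu$ as in (a). By Lemma \ref{Lthin}(a), after restricting $\nu$ we may assume that $p_\lambda$
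is thin and lies in one neighbourhood $O$ for $\nu$-a.e. $\lambda$. By (a), the $\nu$-integrals of
$\mu(p_\lambda,\omega)^{-\delta/4}$ and of $n(\lambda,\omega)=\min\{n:\omega\in G_n(p_\lambda)\}$
are bounded uniformly in $\omega$. By the theorems of Fubini and Fatou, for $\nu$-a.e. $\lambda$,
$$
\int\mu(p_\lambda,\omega)^{-\delta/4}dm<\infty,\qquad
\liminf_{l\to\infty}\frac1l\sum_{|j|\le l}n(\lambda,T^j\omega_*)<\infty.
$$
Such $p_\lambda$ are good, a contradiction. \hfill$\square$
\end{proof}

\section{Almost periodic solutions of parabolic equations with beating}
\noindent We begin by counting the bounded solutions. We say that they \emph{attract} a solution
$u$ if one of them, $u^*$, has the same number of hits as $u$ on $\Gamma_j$ for all large $j$,
and $|u(\sigma_j)-u^*(\sigma_j)|=O(q^j)$.

\begin{thm}\label{T1}
Assume (H1)--(H4). If $p$ is good, there is an integer $N=N(p)\ge1$ such that
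$\#\Sigma(p,\omega)=N$ for a.e. $\omega$. If (B) also holds, then for a.e. $\omega$ the system
$(p,\omega)$ has exactly $N$ bounded solutions, and they attract every solution. The system
$(p,\omega_*)$ has at least one and at most $N$ bounded solutions. By Lemma \ref{Lgood}, this
applies to all tilts of any given surfaces outside a set of Hausdorff dimension zero.
\end{thm}
\begin{proof}
By (\ref{Gn}), some $G_n=G_n(p)$ has positive measure. Almost every orbit visits it at
arbitrarily remote negative moments $-l$. Then $\mu>0$ along the orbit, and the elements of
$\Sigma(p,\omega)$ have at most $K^n$ restrictions to each such $[-l,\infty)$. So
$\#\Sigma(p,\omega)\le K^n$. This cardinality is measurable and $T$-invariant, hence a.e. equal to
a constant $N$.

For each $n$, the set of $\omega$ for which $\Sigma(p,\omega)$ has at most $N$ words on $[-n,-1]$
is open and has full measure. By unique ergodicity, every orbit visits it with density one. For
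suitable $n$, the negative orbit of $\omega_*$ therefore visits its intersection with $G_n$
infinitely often. Thus $\#\Sigma(p,\omega_*)\le N$, and $\mu>0$ along the orbit of $\omega_*$.

Let $E_{n,i}$ be the set of $\omega$ such that every sequence which is $1/i$-admissible on
$[-i,i]$ agrees on $[-n,-1]$ with an element of $\Sigma(p,\omega)$. By compactness, $E_{n,i}$
increases to $\Omega$ as $i\to\infty$. Hence, for a.e. $\omega$, there are $n,i$ such that
\begin{equation}\label{att}
T^j\omega\in G_n\cap E_{n,i}\quad\mbox{for arbitrarily large }j.
\end{equation}
Let $s'$ record the numbers of hits of any solution, and extend it arbitrarily to the left. By
Lemma \ref{Lstep}, $s'$ is $Cq^j$-admissible at all large $j$. For a large $j$ as in (\ref{att}),
it agrees on $[j-n,j-1]$ with some $s\in\Sigma(p,\omega)$. Since $Cq^{j+l}\le C_0q^{n+l}$ for all
$l\ge0$, rule (D) shows that the agreement continues forever. Lemma \ref{Lstep}(ii) completes the
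proof. \hfill$\square$
\end{proof}

Next we attach labels to these solutions near one phase.

\begin{lemma}\label{Lfun}
If $p$ is good, there are $\omega_0$, $n_1$ and $B>0$ with the following properties. The set
$\Sigma(p,\omega_0)=\{s^1,\dots,s^N\}$ has $N$ different words on $[-n_1,-1]$. For all large $n$,
each element of $\Sigma_{n^{-B}}(p,\omega_0)$ agrees on $[-n,n]$ with one of the $s^i$.
\end{lemma}
\begin{proof}
Choose $n_0,i$ with $m(G_{n_0}\cap E_{n_0,i})>0$. Almost every $\omega_0$ has three properties.
First, $\#\Sigma(p,\omega_0)=N$. Second, $\mu(p,T^j\omega_0)\ge c(1+|j|)^{-2/\gamma}$ for all $j$,
by the Borel--Cantelli lemma. Third, by the ergodic theorem, for all large $n$ there is
$l\in[n,2n]$ with $T^{-l}\omega_0\in G_{n_0}\cap E_{n_0,i}$. By (D), different elements of
$\Sigma(p,\omega_0)$ differ at some negative moment, which gives $n_1$. Put $B=1+2/\gamma$. For
large $n$, an element of $\Sigma_{n^{-B}}(p,\omega_0)$ agrees with an element of
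$\Sigma(p,\omega_0)$ on $[-l-n_0,-l-1]$. For $-l\le j\le n$, both $C_0q^{n_0+l+j}$ and $n^{-B}$
are less than $\mu(p,T^j\omega_0)/2$. So (D) extends the agreement up to $n$. \hfill$\square$
\end{proof}

Fix these objects for each good $p$. For $\omega$ near $\omega_0$, each $s\in\Sigma(p,\omega)$
agrees on $[-n_1,-1]$ with exactly one $s^i$; we call $i$ its \emph{label}. A good $p$ is
\emph{separated} if $\omega_0$ has an open neighbourhood $V$, on which labels are defined, with
this property: if $\omega,T^L\omega\in V$, $L\ge1$, and $s,s'\in\Sigma(p,\omega)$ have different
labels, then $S^Ls$ and $S^Ls'$ have different labels.

\begin{lemma}\label{Lsep}
If $p$ is separated and satisfies (B), then, with $N=N(p)$:

\noindent{\bf (AP)} For $\omega=\omega_*$ and for a.e. $\omega$, the system $(p,\omega)$ has
exactly $N$ bounded solutions, and they attract every solution. For every $\omega$, each bounded
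solution is R-almost periodic in $X^\alpha$, with frequencies in $\mathfrak M/N!$.
\end{lemma}
\begin{proof}
The set of $\omega\in V$ over which some label is missing is open. By separation, it is not
visited by the positive orbit of $\omega_0$, so it is empty. Let $\omega,T^L\omega\in V$, $L\ge1$.
The $N$ labels at the moment $0$ lead to disjoint non-empty sets of labels at the moment $L$.
Hence the label of $S^Ls$ is obtained from that of $s$ by a permutation depending on $L,\omega$.
This permutation is locally constant in $\omega$, because the words on $[-n_1,L]$ over nearby
phases are among those over $\omega$.

In the compact space $\{(\omega,s):s\in\Sigma(p,\omega)\}$, identify $(\omega,s)$ with
$(\omega,s')$ if $S^js,S^js'$ have the same label for one, and hence every, $j$ with
$T^j\omega\in V$. Let $\pi$ be the quotient map. The quotient $\tilde\Omega$ has the charts
$T^{-j}V\times\{1,\dots,N\}$, with locally constant transition permutations. It is therefore an
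$N$-sheeted covering of $\Omega$, and $T\times S$ induces a homeomorphism $\tilde T$ which covers
$T$. This homeomorphism is equicontinuous (cf. \cite{SS}). Indeed, by compactness,
$\tilde T^{\pm1}$ sends sufficiently close points on one sheet to points on one sheet, and it
preserves the distance between their projections; so the argument can be iterated. Moreover,
$\pi$ is injective over each $\omega$ with $\#\Sigma(p,\omega)=N$.

Let $u=u(\cdot\,;p,\omega,s)$ be a bounded solution. The orbit closure $\Omega_1$ of
$y_0=\pi(\omega,s)$ is a compact abelian group with origin $y_0$, on which $\tilde T$ is a
rotation. Up to translation, its projection to $\Omega$ is an epimorphism with a kernel of order
$N'\le N$. Choose $(\omega(y),s(y))\in\pi^{-1}(y)$ for $y\in\Omega_1$ so that
$s(\tilde T^jy_0)=S^js$. This is possible because either the points $\tilde T^jy_0$ are distinct,
or $\Omega$ is finite and $\pi$ is injective. The selection is continuous wherever $\pi^{-1}(y)$
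is a single point, thus almost everywhere. Let $\mathbb G$ be the quotient of $\Omega_1\times\R$
by $(\tilde Ty,t)\sim(y,t+a)$, and put
$$
\iota(t)=(y_0,t),\qquad \Psi(y,t)=u(t;p,\omega(y),s(y))\quad(0\le t<a).
$$
Then $u=\Psi\circ\iota$, and $\Psi$ is bounded and continuous almost everywhere. The $N'$-th power
of a character of $\mathbb G$ descends to the analogous group built from $\Omega$. Its frequency
therefore belongs to $\mathfrak M$.

It remains to treat $\omega_*$. All $N$ sheets lie over it, so $\#\Sigma(p,\omega_*)=N$ by the
proof of Theorem \ref{T1}. Suppose $\#\Sigma(p,\omega)=N$. Over nearby phases, the words on a
given long interval are among the $N$ words over $\omega$, and all of them occur since all labels
occur. Thus, for each $n$, such an $\omega$ is an interior point of some $E_{n,i}$. Hence
$m(\mathrm{int}\,E_{n,i})\to1$ as $i\to\infty$. The orbit of $\omega_*$ visits this open set with
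lower density at least its measure. Since $p$ is good, (\ref{att}) holds for $\omega_*$.
\hfill$\square$
\end{proof}

Suppose now that $p$ is good but not separated. For large $n$, let $V_n$ be an open ball centred
at $\omega_0$, and $2V_n$ the ball of twice its radius, so small that
\begin{equation}\label{Vn}
\Sigma(p',\omega')\subset\Sigma_{n^{-B}}(p,\omega_0)\quad\mbox{if }\omega'\in2V_n,\
\|p'-p\|\le n^{-B-1}.
\end{equation}
If $p$ is Lipschitz in $\omega$, we take the radius $n^{-B-1}$. Separation fails on $V_n$, and so
it fails between two consecutive visits to $V_n$. By Lemma \ref{Lfun}, there are
$\omega\in V_n$, with first return time $L$ to $V_n$, and $s,s'\in\Sigma(p,\omega)$ which differ
on $[-n,-1]$ but agree on $[L-n,L+n]$. Put $I=[0,L+n]$. For $j\in I$, let $d_j\le\infty$ be the
least distance between two points of opposite signs among the marked points of $s$ and $s'$ at
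$j$.

\begin{lemma}\label{Lmerge}
For small $\varepsilon>0$, let $j_0\le\infty$ be the first $j\in I$ with $d_j\le\varepsilon$.
After possibly interchanging $s$ and $s'$, there is $s''\in\cS$, equal to $s'$ before $j_0$ and to
$s$ on $(L,L+n]$, such that:

(a) at each $j\in I$, $s''$ is $C\varepsilon$-admissible, and its points $z_k$ are within
$C\varepsilon$ of those of $s$ or of $s'$;

(b) at each $j\ge j_0$, marked points of $s,s''$ with opposite signs are at least $c$ apart.

\noindent Moreover, let $p'$ be good and $\|p'-p\|\le n^{-B-1}$. Suppose that, for a set of
$\omega'\in2V_n$ of positive measure, both $\omega'$ and $T^{L+n+1}\omega'$ belong to $G_n(p')$,
and both $s$ and $s''$ have slack greater than $C_0q^n$ on $I$ in the system $(p',\omega')$. Then
$N(p')<N(p)$.
\end{lemma}
\begin{proof}
If $j_0=\infty$, take $s''=s'$. Otherwise recall that $\ell(z_{k+1})\ge\ell(z_k)+1/2$. So marked
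points of one sequence with opposite signs are at least $c$ apart. The same holds for $s,s'$
together when $L\le j\le L+n$, since their marked points are then $C_0q^n$-close with matching
signs. Hence $j_0<L$, and we may assume that at $j_0$ the negative point $z_k$ of $s$ is
$\varepsilon$-close to a positive point $z'_{k'}$ of $s'$. Define
$$
s''_j=s'_j\ \ (j<j_0),\qquad s''_{j_0}=k',\qquad s''_j=s_j\ \ (j>j_0).
$$
Since $\Theta_p\le0$ at $z_k$, we have $\Theta_p\le C\varepsilon$ at $z'_{k'}$. By
Lemma \ref{Lstep}(v) and (ii), the states of $s''$ and $s$ are $C\varepsilon$-close for all
$j>j_0$. This proves (a). For $j\ge j_0$, the negative points of $s$ and $s''$, if present, are
$C\varepsilon$-close, and $\ell$ is smaller by at least $1/2-C\varepsilon$ at every positive
point. This proves (b).

For the last assertion, (\ref{Vn}) and Lemma \ref{Lfun} show that each element of
$\Sigma(p',\omega')$ carries on $[-n,-1]$ one of $N=N(p)$ fixed words. This word determines its
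future. Two of the $N$ words are those of $s$ and $s''$. By (D), elements carrying them follow
$s$ and $s''$, respectively, on $I$. Such elements agree with each other on $(L,L+n]$, and hence
on $(L,\infty)$. So $\Sigma(p',\omega')$ has at most $N-1$ restrictions to $(L,\infty)$. Almost
every orbit visits the given set of $\omega'$ at arbitrarily remote negative moments. Therefore
$N(p')\le N-1$. \hfill$\square$
\end{proof}

The almost sure part of the main theorem uses one more hypothesis.

\smallskip\noindent{\bf (H5)} $\Omega=\T^d$, $T\omega=\omega+\varpi$, and for some $D>0$ we have
$\mathrm{dist}(k\cdot\varpi,\Z)\ge c|k|^{-D}$, $k\in\Z^d\setminus\{0\}$. For each
$\delta\in(0,1/2)$, the unit ball of $X^*$ contains a set $\mathcal F_\delta$ of at most
$\delta^{-D}$ functionals such that
$$
|x|\le\delta^{-D}\max_{F\in\mathcal F_\delta}|F(x)|+\delta|x|_{1/2},\qquad x\in X^{1/2}.
$$
The second requirement holds if $\dim X<\infty$. It also holds if $A$ is self-adjoint with
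discrete spectrum growing at least like a power, as for the Dirichlet Laplacian in a bounded
domain.

\begin{thm}\label{T2}
Assume (H1)--(H4).

1) There is a $\|\cdot\|_L$-dense subset of $\cP$ on which (B) implies (AP).

2) Assume also (H5). There is a random perturbation $p$, as small as desired in the Lipschitz
norm on $\T^d\times X$, for which (B) implies (AP) almost surely. Its law has compact support and
does not depend on the functions $c_j$.
\end{thm}
\begin{proof}
By Lemma \ref{Lsep}, it suffices in both parts to obtain separation.

1) Every non-empty open set $\mathcal O\subset\cP$ contains good elements, by Lemma \ref{Lgood}.
Choose a good $p\in\mathcal O$ with the least $N(p)$. We show that it is separated. For finite
$\Omega$ this is clear, with $V=\{\omega_0\}$. Let $\Omega$ be infinite and suppose that $p$ is
not separated. Apply Lemma \ref{Lmerge} with large $n$ and $\varepsilon=n^{-4(B+1)}$.

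The phases $T^j\omega$ are distinct. Hence we can choose $\varphi_1,\varphi_2$ as follows, where
$z$ runs over the marked points of $s,s''$ at $j\in I$ and $\pm$ is the sign of $z$:
$$
\begin{array}{llll}
\varphi_1(T^j\omega,z)=\pm\varepsilon^{1/2}&(j\ge j_0),&\|\varphi_1\|\le\varepsilon^{1/2},&
\|\varphi_1\|_L\le C\varepsilon^{1/2},\\[1mm]
\varphi_2(T^j\omega,z)=\pm\varepsilon^2&(j<j_0),&\|\varphi_2\|\le\varepsilon^2,&
\|\varphi_2\|_L\le C\varepsilon.
\end{array}
$$
The Lipschitz bounds follow from Lemma \ref{Lmerge}(b) and from $d_j>\varepsilon$ for $j<j_0$. We
also require $\varphi_1(T^j\omega,\cdot)=0$ for $-n\le j<j_0$, and take $\varphi_1=0$ if
$j_0=\infty$. Let $p_1=p+R\varphi_1+R\varphi_2$. In the system $(p_1,\omega)$, both $s$ and $s''$
have slack at least $\varepsilon^2/2$ on $I$. For $j\ge j_0$ this follows from (\ref{tr2}) and
Lemma \ref{Lmerge}(a). For $j<j_0$, apply (\ref{tr2}) to $\varphi_2$; by Lemma \ref{Lstep}(iii),
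adding $R\varphi_1$ changes the slack by at most $C_0q^n$.

The slack remains above $\varepsilon^2/4>C_0q^n$ in the systems $(p_1+\lambda\hl,\omega')$, where
$0\le\lambda\le c\varepsilon^2$ and $\omega'$ lies in some neighbourhood of $\omega$ in $V_n$.
Apply Lemma \ref{Lgood}(a) with $p^*=p$ and Lebesgue measure. For each $\omega'$, the two
conditions on $G_n$ in Lemma \ref{Lmerge} fail only for a set of $\lambda$ of measure
$O(q^{n/2})=o(\varepsilon^2)$. By Fubini's theorem and Lemma \ref{Lgood}(b), some good
$p'=p_1+\lambda\hl$ satisfies all the assumptions of Lemma \ref{Lmerge}. For large $n$ it lies in
$\mathcal O$, and $N(p')<N(p)$. This contradiction proves 1).

\smallskip
2) \emph{Construction.} Let $\chi(y)=\max(0,1-|y|)$, and let $\omega_1$ be the first coordinate of
$\omega$. All random variables below are independent. Take $\lambda$ and $\xi_{i,k}$, where
$k\in\Z/2^i\Z$, uniform on $[-1,1]$, and set
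$$
y(\omega)=\lambda+\sum_{i\ge2}2^{-i^2}\sum_{k\in\Z}\xi_{i,k}\,\chi(2^i\omega_1-k).
$$
For $i\ge1$ put $m_i=3^{3^i}$, $\delta_i=\exp(-m_i)$ and $r_i=\exp(-m_i^2)$. The intervals
$(r_i^2,\delta_i)$ are pairwise disjoint. Let $F_i(\omega,x)$ be a linear combination of
$\cos2\pi\omega_1$, $\sin2\pi\omega_1$ and the elements of $\mathcal F_{\delta_i^2}$, with
coefficients uniform on $[-1,1]$. With fair coins $e_i\in\{0,1\}$ and $\zeta_{i,k}\in\{-1,1\}$,
define
$$
\varphi_i=e_ir_i\sum_{k\in\Z}\zeta_{i,k}\,\chi(\delta_i^{-2D-3}F_i-k),\qquad
p=\varepsilon_0\Big(y\hl+\sum_{i\ge1}R\varphi_i\Big),
$$
where $\varepsilon_0>0$ is fixed and small. The Lipschitz constant of $\varphi_i$ in $(\omega,x)$
is at most $Cr_i\delta_i^{-4D-3}$, so the series converge uniformly in the Lipschitz norm. Each
$R\varphi_i$ involves only finitely many coins, and it ranges over a compact set if $\chi$ is
smooth. We therefore replace $\chi$ from now on by a smooth non-negative function supported in
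$(-1,1)$ with $\sum_k\chi(\cdot-k)=1$; only these properties will be used. The law of $p$ then has
compact support. By Lemma \ref{Lgood}(b) and Fubini's theorem in $\lambda$, $p$ is almost surely
good.

\smallskip
\emph{There are few critical moments.} Put $\varrho=\varrho(W)=\exp(-\log^3W)$. We claim that,
almost surely, for all large integers $W$,
\begin{equation}\label{few}
\#\{j\in[0,W]:\ \mu(p,T^j\omega)\le\varrho\}\le d\qquad\mbox{for every }\omega\in\T^d.
\end{equation}
By separability, it suffices to prove this on the event that $p$ lies in a small neighbourhood of
a fixed thin $p^*$. Suppose (\ref{few}) fails at $\omega$, and replace $\omega$ by the nearest
point $\bar\omega$ of a $\varrho$-net of cardinality $C\varrho^{-d}$. Then
\begin{equation}\label{multi}
|h_{k_l}(p,T^{j_l}\bar\omega,\hat w_l)|\le C\varrho,\qquad l=0,\dots,d,
\end{equation}
for distinct $j_l\in[0,W]$, some $k_l$, and words $w_l$ of $\Sigma_\eta(p^*,T^{j_l}\bar\omega)$ of
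length $\lceil\log\varrho/\log q\rceil$. By Lemma \ref{Lthin}(b), we can choose $\eta$ and the
neighbourhood so that, for given $\bar\omega$ and $j_l$, there are at most $C\varrho^{-1/2}$ such
tuples of words.

Fix all these data, and choose $i$ with $W^{D+1}\le2^i<2W^{D+1}$. The first coordinates of the
points $T^{j_l}\bar\omega$ are at least $4\cdot2^{-i}$ apart. For each $l$, one bump
$\chi(2^i\omega_1-k)$ is at least $1/2$ at the $l$-th point and vanishes at the others. Vary only
the $d+1$ corresponding variables $\xi_{i,k}$. If their largest change is $b$, then by (\ref{tr1})
one of the quantities $h_{k_l}$ in (\ref{multi}) changes by at least $\varepsilon_02^{-i^2}b/4$.
Thus (\ref{multi}) has probability at most $(C2^{i^2}\varrho)^{d+1}$. The probability that
(\ref{few}) fails on our event is at most
$$
C\varrho^{-d}\,W^{d+1}\varrho^{-1/2}(2^{i^2}\varrho)^{d+1}=\varrho^{1/2}\exp(O(\log^2W)).
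$$
This is summable in $W$, which proves the claim.

\smallskip
\emph{Resampling one term.} Fix an integer $N_0$ and a rational $\gamma>0$. Let $\Lambda$ be the
event that $p$ is good, satisfies (\ref{few}) for large $W$, and has $N(p)=N_0$ and
$\int\mu^{-\gamma}dm\le1/\gamma$. These countably many events cover a set of probability one. Let
$Y_i$ be the conditional probability, given the whole sample, that replacing $\varphi_i$ by an
independent copy produces a sample outside $\Lambda$. Since $\Lambda$ can be approximated by events
depending on finitely many variables,
\begin{equation}\label{infl}
\mathbb E(1_\Lambda Y_i)\to0,\qquad i\to\infty.
\end{equation}
Put $c_*=4^{-2Kd-1}$. We shall prove that a sample in $\Lambda$ for which $p$ is not separated
satisfies, for all large $i$,
\begin{equation}\label{imp}
e_i=\dots=e_{i+d}=0\quad\Longrightarrow\quad\max_{i\le l\le i+d}Y_l\ge c_*.
\end{equation}

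Take $n=m_{i+d}^3$, which is a fixed power of $m_i$, and take $\omega,L,s,s'$ as before
Lemma \ref{Lmerge}. By the Erd\H os--Tur\'an--Koksma inequality, the return times of a Diophantine
rotation to a ball are bounded by a power of the inverse radius. So $L+n\le W:=n^{B'}$, with an
integer $B'$ independent of $i$. Note that $\delta_i=o(\varrho(W))$. Call $j\in I$ \emph{critical}
if $\mu(p,T^j\omega)\le\varrho$. At a non-critical moment, the values of $\Theta_p$ at marked
points of opposite signs differ by at least $2\varrho$, so $d_j\ge c\varrho>\delta_i$. By
(\ref{few}), there is $l\in[i,i+d]$ such that no $d_j$ lies in $(r_l^2,\delta_l)$. Write $r=r_l$,
$\delta=\delta_l$, and apply Lemma \ref{Lmerge} with $\varepsilon=r^2$. At every $j\in I$, marked
points of $s,s''$ with opposite signs are now at least $\delta$ apart.

Consider the points $(T^j\omega,z)$, where $j$ is critical and $z$ is a marked point of $s$ or
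$s''$ at $j$. There are at most $2Kd$ of them. At two such points of opposite signs, one of the
functions entering $F_l$ takes values at least $\delta^{2D+2}$ apart. For different moments this
follows from the Diophantine condition. For equal moments it follows from (H5), since marked
points are bounded in $X^{1/2}$. Hence the values of the resampled $F_l$ at these two points differ
by less than $2\delta^{2D+3}$ with probability at most $2\delta$. With probability at least $1/2$
this happens for no such pair. In that case points of opposite signs involve disjoint sets of coins
$\zeta_{l,k}$, and each point involves at most two coins. Therefore, with probability at least
$c_*$, the resampled function $\varphi'_l$ equals $\pm r$, with the sign of the marked point, at all
these points.

Suppose this occurs. Since $\varphi_l=0$, the new perturbation is
$p'=p+\varepsilon_0R\varphi'_l$. By (\ref{tr2}) and Lemma \ref{Lmerge}(a), the slacks of $s,s''$ in
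the system $(p',\omega)$ are at least $3\varepsilon_0r/4-Cr^2$ at critical moments, and at least
$\varrho-Cr$ at the other moments of $I$. They remain above $\varepsilon_0r/4$ for all phases
$\omega'$ within $cr$ of $\omega$. We have $\exp(-n^{2/3})\le r\le\exp(-m_i^2)$. Thus, for large
$i$, these slacks exceed $C_0q^n$, these phases lie in $2V_n$, and $\|p'-p\|\le n^{-B-1}$. If the
new sample belonged to $\Lambda$, then (\ref{Gn}) would give
$m(\Omega\setminus G_n(p'))\le Cq^{\gamma n}=o(r^d)$. Lemma \ref{Lmerge} would then yield
$N(p')<N_0$, contrary to the definition of $\Lambda$. This proves (\ref{imp}).

\smallskip
\emph{Conclusion.} Let $\Lambda_k\subset\Lambda$ be the event that (\ref{imp}) holds for all
$i\ge k$, and let $Z_i=\{e_i=\dots=e_{i+d}=0\}$. By (\ref{infl}),
$\mathbb P(\Lambda_k\cap Z_i)\to0$. Approximating $\Lambda_k$ by events depending on finitely many
variables, we also get $\mathbb P(\Lambda_k\cap Z_i)\to2^{-d-1}\mathbb P(\Lambda_k)$. Hence each
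$\Lambda_k$ is null. All non-separated samples in $\Lambda$ lie in $\bigcup_k\Lambda_k$. So $p$ is
almost surely separated. \hfill$\square$
\end{proof}

We do not know whether part 2) holds without (H5). The following examples show that the notion of
almost periodicity cannot be strengthened to Wexler's, and that exceptional surfaces must be
excluded.

\begin{example}\label{exW}\rm
In $X=L_2(0,\pi)$, with $\alpha=0$, consider a diffusing population which is restocked in equal
portions until a quasi-periodic target is reached:
\begin{eqnarray*}
& & u_t=u_{\xi\xi}+F(t,\xi,u),\qquad u(t,0)=u(t,\pi)=0,\\
& & u(t+0,\xi)=u(t,\xi)+\sin\xi\quad\mbox{when}\quad
t=aj-\varepsilon\min\{(\ell(u)-\cos2\pi j\varpi_1)^2,25\}.
\end{eqnarray*}
Here $\ell(u)=(2/\pi)\int_0^\pi u\sin\xi\,d\xi$ and $\varpi$ is Diophantine. The function $F$ is
Lipschitz quasi-periodic in $t$ with basic frequencies $2\pi(1,\varpi)/a$, and $|F|\le1/12$. Fix a
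large $a$, and then take $\varepsilon$ and the Lipschitz constant of $F$ in $u$ small. Then
(H1)--(H5) hold with $K=2$. Between impulses $\ell(u)'=-\ell(u)+\ell(F)$, so $|\ell(z_1)|\le1/4$.
Also $\ell(z_2)=\ell(z_1)+1+O(\varepsilon)$ if $\|p\|<\varepsilon/10$. At both points,
$$
\Theta_0(\omega,z)=\varepsilon(2\cos2\pi\omega_1-2\ell(z)-1).
$$
Hence (B) holds for all $p\in\cP$ with $\|p\|<\varepsilon/10$. By Theorem \ref{T2}, almost every
such perturbation gives finitely many Weyl almost periodic regimes which attract all solutions.

For each of these $p$, a bounded solution has $s_j=2$ when $\cos2\pi j\varpi_1\ge0.9$, and $s_j=1$
when $\cos2\pi j\varpi_1\le0$. Both cases occur in every arithmetic progression, so $s$ is not
periodic. The mean of $\ell(u)$ over $[aj+0.01,aj+0.02]$ is within $1/3$ of $s_j$. If $u$ were
Stepanov almost periodic, these means would form an almost periodic sequence, and its
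$1/4$-almost periods would be periods of $s$. Thus no system in this open set has a Stepanov almost
periodic solution, and in particular none has a Wexler almost periodic one.
\end{example}

\begin{example}\label{exV}\rm
We realize a skew product of Veech \cite{V}. Take $x'=-x$ in $X=\R$, with $g_j=1$, $\ell(x)=x$,
$K=2$ and $t_j=aj$, where $a$ is large. Let $\Omega=\T\times\Z/2\Z$, rotated by $(\varpi/2,1)$ with
$\varpi$ irrational; the second coordinate is the parity of $j$. By choosing $c$ of size
$O(\varepsilon)$ near $x=0,1,2$, we can prescribe $\Theta_0$ near $0$ and near $1$. Put
$\Theta_0=-\varepsilon$ near $1$. Near $0$, put $\Theta_0=\varepsilon\cos2\pi\omega_1$ for even $j$.
Along a formal solution, the first hit of $\Gamma_j$ occurs at
$$
z_1=s_{j-1}e^{-a}+s_{j-2}e^{-2a}+O(e^{-3a}+\varepsilon).
$$
For small $\varepsilon$, this point lies in one of four disjoint intervals, according to
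$(s_{j-1},s_{j-2})$. For odd $j$, put $\Theta_0=\pm\varepsilon$ on them so that
$s_j\equiv s_{j-1}+s_{j-2}\pmod2$.

Every tilt with $|\lambda|<\varepsilon$ satisfies (B). The signs $y_j=(-1)^{s_{2j-1}}$ obey
$y_{j+1}=\phi(\omega_1+j\varpi)y_j$, where $\phi(t)$ is the sign of
$\varepsilon\cos2\pi t+\lambda$. So almost every phase carries exactly two bounded solutions.

Let $q_n$ be the denominators of the convergents of $\varpi$, and put
$\phi_n(t)=\prod_{0\le j<q_n}\phi(t+j\varpi)$. If the map $(t,y)\mapsto(t+\varpi,\phi(t)y)$ had an
eigenfunction $yF(t)$, then $|F|$ would be constant, and $\phi_n(t)$ would be a constant multiple
of $F(t)/F(t+q_n\varpi)$. The variance of $\phi_n$ would tend to zero. However, for $c<1/2$, the
$2q_n$ sign changes of $\phi_n$ are $c/q_n$-separated unless the length of the arc $\{\phi=1\}$
belongs to a set of measure at most $4c$. By Fatou's lemma, for a.e. $\lambda$ such separation
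holds for some $c>0$ and infinitely many $n$. Then $\phi_n$ takes each of the values $\pm1$ on a
set of measure at least $c$, a contradiction.

For a.e. $\lambda$, the skew product is therefore ergodic, and the function $y$ is orthogonal to
all its eigenfunctions. By the Wiener--Wintner theorem, all Fourier--Bohr coefficients of $(y_j)$
vanish for almost every phase. Since $|y_j|=1$, this sequence is not Besicovitch almost periodic.
As in Example \ref{exW}, $y_j$ is a Lipschitz function of a local mean of the solution. Hence
neither bounded solution is Besicovitch almost periodic. Tilts thus suffice for Theorem \ref{T1},
but not for Theorem \ref{T2}.
\end{example}

Finally, stability cannot be replaced by a general exponential dichotomy. For $x'=x$, $g_j=1$,
$K=2$ and $t_j=aj$ with large $a$, a bounded solution first hits $\Gamma_j$ near $x=-s_j$. If
$\Theta_p>0$ near $-1$ and $\Theta_p<0$ near $-2$, neither $s_j=1$ nor $s_j=2$ is possible. This
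open set of systems has no bounded solution.

\begin{thebibliography}{99}
\bibitem{AP} M.U. Akhmetov, N.A. Perestyuk, Periodic and almost periodic solutions of strongly
nonlinear impulse systems, J. Appl. Math. Mech. 56 (1992) 829--837.
\bibitem{Am} L. Amerio, Soluzioni quasi-periodiche, o limitate, di sistemi differenziali non
lineari quasi-periodici, o limitati, Ann. Mat. Pura Appl. 39 (1955) 97--119.
\bibitem{BD} H. Bruin, J.H.B. Deane, Piecewise contractions are asymptotically periodic,
Proc. Amer. Math. Soc. 137 (2009) 1389--1395.
\bibitem{DT1} A.V. Dvornyk, V.I. Tkachenko, Almost periodic solutions of systems with delay and
nonfixed times of impulsive action, Ukr. Mat. Zh. 68 (2016) 1450--1466.
\bibitem{DT2} A.V. Dvornyk, V.I. Tkachenko, Almost periodic solutions of Lotka--Volterra systems
with diffusion and nonfixed times of pulse action, Neliniini Kolyvannya 21 (2018) 305--322.
\bibitem{GP} J.P. Gaiv\~ao, B. Pires, Multi-dimensional piecewise contractions are asymptotically
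periodic, arXiv:2405.08444.
\bibitem{HPTT} R. Hakl, M. Pinto, V. Tkachenko, S. Trofimchuk, Almost periodic evolution systems
with impulse action at state-dependent moments, J. Math. Anal. Appl. 446 (2017) 1030--1045.
\bibitem{HW} A. Halanay, D. Wexler, Teoria calitativ\u a a sistemelor cu impulsuri, Editura
Academiei, Bucharest, 1968.
\bibitem{H} D. Henry, Geometric theory of semilinear parabolic equations, Lect. Notes Math. 840,
Springer, 1981.
\bibitem{HSY} B.R. Hunt, T. Sauer, J.A. Yorke, Prevalence: a translation-invariant ``almost every''
on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992) 217--238.
\bibitem{JL} S. Jain, C. Liverani, Piecewise contractions, arXiv:2404.02371.
\bibitem{KR} B. Kruglikov, M. Rypdal, A piecewise affine contracting map with positive entropy,
Discrete Contin. Dyn. Syst. 16 (2006) 393--394.
\bibitem{Ma} P. Mattila, Geometry of sets and measures in Euclidean spaces, Cambridge Univ. Press,
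1995.
\bibitem{NPR} A. Nogueira, B. Pires, R.A. Rosales, Asymptotically periodic piecewise contractions
of the interval, Nonlinearity 27 (2014) 1603--1610.
\bibitem{RW} D. Ruelle, A. Wilkinson, Absolutely singular dynamical foliations, Comm. Math. Phys.
219 (2001) 481--487.
\bibitem{SS} R.J. Sacker, G.R. Sell, Finite extensions of minimal transformation groups,
Trans. Amer. Math. Soc. 190 (1974) 325--334.
\bibitem{SP} A.M. Samoilenko, N.A. Perestyuk, Impulsive differential equations, World Scientific,
Singapore, 1995.
\bibitem{V} W.A. Veech, Strict ergodicity in zero dimensional dynamical systems and the
Kronecker--Weyl theorem mod 2, Trans. Amer. Math. Soc. 140 (1969) 1--33.
\end{thebibliography}
\end{document}
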